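\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A greedy proof of the Erd\H{o}s-Sands-Sauer-Woodrow conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The box covering theorem of B\'ar\'any and Lehel is one consequence of the Erd\H{o}s-Sands-Sauer-Woodrow conjecture, proved by Bousquet, Lochet and Thomass\'e: in a tournament whose arcs have $k$ colors, every vertex can be reached by a monochromatic path from one set of size bounded in terms of $k$. The earlier proofs rest on the minimax theorem or on Brouwer's fixed point theorem. We give a short proof which uses only averaging and greedy choices. It finds, in polynomial time, a set of size $O(k^22^k)$, which matches the best known bound.
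\end{abstract}

\section{Definition}

A \textit{quasi-order} is a reflexive and transitive relation, which we view as a set of arcs. A multidigraph is \textit{complete} if any two distinct vertices are joined by at least one arc. Throughout, $T$ is a complete multidigraph on a set $V$ of $n\geq 1$ vertices, and its arc set is the union of $k\geq 1$ quasi-orders $\to_1,\dots,\to_k$. The indices $1,\dots,k$ are called \textit{colors}. We say that $x$ \textit{dominates} $y$ if $x\to_i y$ for some color $i$, and we write $N^+(x)$ for the set of vertices dominated by $x$. Note that $x\in N^+(x)$. The \textit{domination number} $\gamma(T)$ is the least number of vertices which together dominate all of $V$. Given weights $w$ on $V$, we write $w(X)$ for the total weight of a set $X$.

The following question appears, with the arcs reversed, in the paper of Sands, Sauer and Woodrow \cite{SSW}, who also attribute it to Erd\H{o}s.

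\begin{problem}\label{pb}
Is there a function $f$ such that every finite tournament with $k$-colored arcs has a set of at most $f(k)$ vertices from which each other vertex is reached by a monochromatic path?
\end{problem}

Reachability in a fixed color is a quasi-order, so a positive answer follows from any bound on $\gamma(T)$ in terms of $k$. P\'alv\"olgyi and Gy\'arf\'as \cite{PG} showed that such a bound also implies the box covering theorem of B\'ar\'any and Lehel \cite{BL}.

Bousquet, Lochet and Thomass\'e \cite{BLT} solved Problem~\ref{pb} by proving that $\gamma(T)=O(\ln(2k)\cdot k^{k+2})$. They apply the minimax theorem recursively to build $k+1$ nested partitions together with a tree of probability distributions, find a repeated color on each branch, and then sample. Recently Colinot and Newman \cite[Appendix B]{CN} gave a short proof of the bound $O(k^22^k)$, which they credit to GPT-Astra. It argues by contradiction, from a probability distribution provided by Brouwer's fixed point theorem. Exponential growth cannot be avoided, as Beaudou, Devroye and Hahn \cite{BDH} gave a lower bound of order $2^k/\sqrt{k}$.

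Our purpose is to show that neither duality nor topology is needed. We obtain the bound $O(k^22^k)$ from a single sequence of vertices, built greedily, without appeal to any outside result.

Three ingredients are borrowed. Halving weights is the multiplicative weights method \cite{LW}, a well-known substitute for the minimax theorem \cite{FS}. Sorting vertices by the set of colors entering them is classical in arc coloring \cite{HE}, and also underlies the construction in \cite{BDH}. Our last step is a greedy form of the sampling lemma of \cite{BLT}. The new point is to halve the weights inside one such class at a time, while the vertices move from class to class. This replaces both the nested partitions and the fixed point.

\section{Proof}

We start with the weighted version of a familiar fact about tournaments.

\begin{lemma}\label{lem:half}
For any positive weights $w$ on $V$, every nonempty set $X\subseteq V$ contains a vertex $y$ such that $w(N^+(y)\cap X)\geq w(X)/2$.
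\end{lemma}

\begin{proof}
Of any two vertices, equal or not, one dominates the other. Hence $\sum_{y\in X}w(y)\,w(N^+(y)\cap X)\geq w(X)^2/2$, and the lemma follows by averaging.
\end{proof}

Let $c=(k+2)2^{k+2}$. Consider a sequence of vertices $y_1,\dots,y_{cn}$, with repetitions allowed, and the $kcn$ pairs $(t,i)$ formed by an index and a color. A vertex $x$ \textit{covers} $(t,i)$ if $x\to_i y_t$, and $(t,i)$ \textit{serves} a vertex $v$ if $y_t\to_i v$. By transitivity, a vertex which covers a pair dominates every vertex served by this pair. We call a pair \textit{dense} if it is covered by $y_s$ for at least $n$ indices $s$.

\begin{lemma}\label{lem:seq}
The sequence can be chosen so that every vertex is served by at least $n$ dense pairs.
\end{lemma}

\begin{proof}
We choose one term per round, and hand out colored tokens as we go. Initially there are no tokens. A vertex holding $h$ tokens has weight $2^{-h}$, and its \textit{type} is the set of colors of which it holds at least $n$ tokens. Round $t$ is as follows.

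\begin{quote}
Group the vertices by type, and let $X$ be a group of largest weight. Take $y_t\in X$ as in Lemma~\ref{lem:half}. Give each $v\in N^+(y_t)\cap X$ one token, of a color $i$ such that $y_t\to_i v$.
\end{quote}

There are at most $2^k$ groups, so the vertices receiving a token carry at least a fraction $2^{-k-1}$ of the total weight, and their weights are halved. After $cn$ rounds, the total weight is therefore at most
\[
n\,(1-2^{-k-2})^{cn}\leq n\,e^{-(k+2)n}<2^{-(k+1)n}.
\]
Thus every vertex $v$ ends with more than $(k+1)n$ tokens, all received in different rounds.

Set aside the first $n$ tokens of each color received by $v$ (all of them if there are fewer). At least $n$ tokens remain. Consider one of them, of color $i$ and received in round $t$, so that $(t,i)$ serves $v$. At the start of this round, $v$ already held at least $n$ tokens of color $i$. So did $y_t$, because it had the same type as $v$. Hence $y_s\to_i y_t$ for at least $n$ indices $s$, and $(t,i)$ is dense.
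\end{proof}

It remains to cover almost all the dense pairs.

\begin{theorem}\label{th:main}
Every complete multidigraph $T$ whose arc set is the union of $k$ quasi-orders satisfies $\gamma(T)\leq\lceil c\ln(kc)\rceil=O(k^22^k)$. In particular, $\gamma(T)=O(\ln(2k)\cdot k^{k+2})$.
\end{theorem}

\begin{proof}
Take the sequence of Lemma~\ref{lem:seq}. Each dense pair is covered by at least $n$ of its $cn$ terms. So, given any set of dense pairs, some term covers at least a fraction $1/c$ of them. Choose $m=\lceil c\ln(kc)\rceil$ terms in turn, each covering as many uncovered dense pairs as possible. The number of dense pairs left uncovered is at most
\[
kcn\,(1-1/c)^m<kcn\,e^{-m/c}\leq n.
\]
Every vertex is served by at least $n$ dense pairs, hence by a covered one. It is therefore dominated by one of the $m$ chosen terms.
\end{proof}

This completes the proof, and we close with two remarks. First, the proof is a deterministic polynomial time algorithm: if $2^k\geq n$ then $V$ itself is small enough, and otherwise the number of rounds is polynomial in $n$. Moreover, completeness is used only in Lemma~\ref{lem:half}. In a multidigraph with stability number at most $\alpha$, the sum of $w(y)w(v)$ over the ordered pairs of equal or adjacent vertices of $X$ is at least $w(X)^2/\alpha$, by the Motzkin-Straus theorem \cite{MS}. Lemma~\ref{lem:half} then holds with $w(X)/(2\alpha)$, and the same proof gives a dominating set of size at most $\lceil \alpha c\ln(k\alpha c)\rceil$. This recovers the extension to bounded stability number noted in \cite{BLT}.

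Second, a reader who takes Brouwer's theorem for granted can combine the fixed point of \cite{CN} with a symmetry argument that needs no threshold. This gives $\gamma(T)\leq k(2^k+1)^3$, which is weaker than Theorem~\ref{th:main} but still implies the bound of \cite{BLT}. Let $\gamma=\gamma(T)\geq 2$, and for each $S\in V^{\gamma-1}$ fix a vertex $F(S)$ dominated by no entry of $S$. When the entries of $S$ are independent with law $p$, the law of $F(S)$ is a continuous function of $p$, so by Brouwer's theorem it equals $p$ for some $p$. Draw the entries of $S$ and two further vertices $x,y$ independently from this $p$. If $x\to_i y\to_i F(S)$, then $x$ is the only one of the $\gamma$ entries of $(x,S)$ with an arc of color $i$ to $y$. By symmetry, this has probability at most $1/\gamma$. Thus three independent samples from $p$, in a given order, form a monochromatic walk with probability at most $k/\gamma$. However, among $2^k+1$ samples some three always form one. Indeed, keep one colored arc for each pair of samples. Two samples are entered by the same set of colors, so the arc between them is preceded by an arc of the same color from a third sample. Hence $(2^k+1)^3k/\gamma\geq 1$.

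\begin{thebibliography}{XX}

\bibitem{BL} I. B\'ar\'any and J. Lehel,
\newblock Covering with Euclidean boxes.
\newblock \textit{European Journal of Combinatorics}, \textbf{8}, (1987), 113--119.

\bibitem{BDH} L. Beaudou, L. Devroye and G. Hahn,
\newblock A lower bound on the size of an absorbing set in an arc-coloured tournament.
\newblock \textit{Discrete Mathematics}, \textbf{342}, (2019), 143--144.

\bibitem{BLT} N. Bousquet, W. Lochet and S. Thomass\'e,
\newblock A proof of the Erd\H{o}s-Sands-Sauer-Woodrow conjecture.
\newblock \textit{Journal of Combinatorial Theory, Series B}, \textbf{137}, (2019), 316--319.

\bibitem{CN} P. Colinot and A. Newman,
\newblock Elections, fractional dichromatic number and domination in tournaments and digraphs.
\newblock \textit{arXiv:2609.35186}, (2026).

\bibitem{FS} Y. Freund and R. E. Schapire,
\newblock Adaptive game playing using multiplicative weights.
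\newblock \textit{Games and Economic Behavior}, \textbf{29}, (1999), 79--103.

\bibitem{HE} C. C. Harner and R. C. Entringer,
\newblock Arc colorings of digraphs.
\newblock \textit{Journal of Combinatorial Theory, Series B}, \textbf{13}, (1972), 219--225.

\bibitem{LW} N. Littlestone and M. K. Warmuth,
\newblock The weighted majority algorithm.
\newblock \textit{Information and Computation}, \textbf{108}, (1994), 212--261.

\bibitem{MS} T. S. Motzkin and E. G. Straus,
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock \textit{Canadian Journal of Mathematics}, \textbf{17}, (1965), 533--540.

\bibitem{PG} D. P\'alv\"olgyi and A. Gy\'arf\'as,
\newblock Domination in transitive colorings of tournaments.
\newblock \textit{Journal of Combinatorial Theory, Series B}, \textbf{107}, (2014), 1--11.

\bibitem{SSW} B. Sands, N. Sauer and R. Woodrow,
\newblock On monochromatic paths in edge-coloured digraphs.
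\newblock \textit{Journal of Combinatorial Theory, Series B}, \textbf{33}, (1982), 271--275.

\end{thebibliography}
\end{document}
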